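\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Resonances via a Riccati equation]{Resonances for fourth order operators on the half-line via a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Badanin and Korotyaev on fourth order operators with compactly supported coefficients on the half-line: the estimate of the determinant, the forbidden domain, the asymptotics of the resonances and of their counting function, and the Borg type theorem for the Euler--Bernoulli operator. All of them come from one $2\times2$ Riccati equation, studied in one quadrant. One of the stated inequalities, the pointwise bound on the counting function for general coefficients, is false. We prove its integrated form and give a counterexample to the pointwise one.
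\end{abstract}

\maketitle

\begin{center}{\bf Table of Contents}\end{center}
{\footnotesize\noindent
1. Introduction and main results\\
2. The determinant and the reflection matrix\\
3. The Riccati equation and proof of Theorem \ref{T1}\\
4. The beam equation and proof of Theorem \ref{T3}\\
5. Coefficients with a jump and proof of Theorem \ref{T2}\\
6. Irregular growth and proof of Proposition \ref{P1}\par}

\section{Introduction and main results}

\subsection{Introduction}
The resonances of a Schr\"odinger operator on the half-line are the zeros of its Jost function, so they can be studied through an ordinary differential equation. We take the same route for the self-adjoint operator on $L^2(\R_+)$ given, in the sense of forms, by
\begin{equation}\label{H}
H=H_0+V,\qquad H_0=\pa^4,\qquad V=2\pa p\pa+q,\qquad y(0)=y''(0)=0.
\end{equation}
Such operators arise from the equation of a vibrating beam. Fix $\g>0$, and let $\cH_m$ be the space of real functions $f\in L^1(\R_+)$ supported in $[0,\g]$ with $f^{(m)}\in L^1(0,\g)$. We always assume $p,q\in\cH_0$.

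The resonances of $H$ were studied by Badanin and Korotyaev \cite{BK17}. They use trace norm estimates, the perturbed resolvent, the scattering matrix, a second auxiliary matrix and estimates of second Born terms. We replace these by the Riccati equation \eqref{Ric}. Sections 2--5 contain the complete proofs of the three theorems below. Section 6 contains the counterexample and is not used in those proofs.

\subsection{Determinant}
Let $\K_1=\{0<\arg k<\frac\pi2\}$ and $\K_j=i^{j-1}\K_1$. With $f^{1/2}=|f|^{1/2}\operatorname{sign}f$, write
\[
V=V_1V_2,\qquad V_1=(\pa|2p|^{1/2},\,|q|^{1/2}),\qquad V_2=\binom{(2p)^{1/2}\pa}{q^{1/2}},
\]
and define
\[
D(k)=\det(I+Y_0(k)),\qquad Y_0(k)=V_2(H_0-k^4)^{-1}V_1,\qquad k\in\K_1 .
\]
The zeros of the continuation of $D$ in $\C\setminus\ol\K_1$ are the \emph{resonances}. We denote by $\cN(r)$ the number of zeros of $D$ in $|k|<r$, and by $\cN_j(r)$ the number of those lying in $\K_j$, always with multiplicity. Put $a_-=\max(-a,0)$.

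\begin{theorem}\label{T1}
Let $p,q\in\cH_0$. Then $kD(k)$ extends to an entire function, $D(k)=\ol{D(i\bar k)}$, and for some $C=C(p,q)$
\begin{gather}
|D(k)|\le Ce^{2\g((\Re k)_-+(\Im k)_-)},\qquad |k|\ge1,\label{est}\\
|k_*|\le Ce^{-2\g\Re k_*}\quad\text{for every resonance }k_*\in\K_2,\label{forb}\\
\int_1^r\frac{\cN(t)}t\,dt\le\frac{4\g r}\pi+O(\log r),\qquad r\to\infty.\label{int}
\end{gather}
If the integral in \eqref{int}, divided by $r$, has a limit, then
\begin{equation}\label{pt}
\cN(r)\le\frac{4\g r}\pi(1+o(1)).
\end{equation}
\end{theorem}

In \cite[Theorem 1.2]{BK17} the bound \eqref{pt} is stated for all $p,q\in\cH_0$. The proof there asserts the existence of the above limit without justification. This hypothesis cannot simply be dropped.

\begin{proposition}\label{P1}
There are $\g>0$ and $p,q\in\cH_0$, continuous on $[0,\g]$, such that $\limsup_{r\to\infty}\cN(r)/r>4\g/\pi$.
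\end{proposition}

\subsection{Asymptotics of resonances}
Suppose now that
\begin{equation}\label{jump}
p\in\cH_1,\qquad q\in\cH_0,\qquad p_+=p(\g-0)\ne0 .
\end{equation}
For $n\ge1$ let $j_n=n$ if $p_+>0$ and $j_n=n+\frac12$ if $p_+<0$, and put
\begin{equation}\label{k0}
k_n^0=\frac1\g\Big(i\pi j_n-\log\frac{2\pi n}{\g|p_+|^{1/2}}\Big),\qquad k_{-n}^0=ik_n^0-\frac\pi{2\g}.
\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{jump} and let $0<\varepsilon<\frac\pi{2\g}$. There is $\rho>0$ with the following property. Every disc $|k-k_n^0|<\varepsilon$ lying in the domain $e^{i\pi/4}\C_+\cap\{|k|>\rho\}$ contains exactly one resonance $k_n$, and this domain contains no other resonances. Moreover,
\[
k_n=k_n^0+o(1),\qquad n\to\pm\infty,
\]
only finitely many resonances lie on $\R\cup i\R$, and as $r\to\infty$
\begin{equation}\label{Nj}
\cN_2(r)=\cN_4(r)=\frac{\g r}\pi(1+o(1)),\qquad \cN_3(r)=\frac{2\g r}\pi(1+o(1)).
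\end{equation}
\end{theorem}

\noindent{\bf Remark.} 1) By \eqref{Nj}, equality holds in \eqref{pt} under the conditions \eqref{jump}.

2) This is Theorem 1.3 of \cite{BK17}. The definition of $k_n^0$ there has $|2p_+|$ in place of $|p_+|$. This is a misprint: the calculation in Section 6 of that paper also gives $|p_+|$.

\subsection{Euler--Bernoulli operators}
Let $a,b$ be positive functions in $W^{4,1}_{\rm loc}[0,\infty)$ such that
\begin{equation}\label{ab}
a=b=1\ \text{ on }[1,\infty),\qquad \Big(\frac{3a'}a+\frac{5b'}b\Big)(0)=0 .
\end{equation}
Consider in $L^2(\R_+,b\,dx)$ the operator
\[
\cE u=\frac1b(au'')'',\qquad u(0)=0,\qquad \Big(u''+\frac{a'}{5a}u'\Big)(0)=0.
\]
A change of variables, given in Section 4, turns $\cE$ into an operator \eqref{H} with $\g=\int_0^1(b/a)^{1/4}dx$. The determinant and the resonances of $\cE$ are by definition those of this operator. In particular, Theorem \ref{T1} applies to $\cE$.

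\begin{theorem}\label{T3}
Under the conditions \eqref{ab}, the operator $\cE$ has neither eigenvalues nor resonances if and only if $a=b=1$ on $\R_+$.
\end{theorem}

\subsection{Historical review}
For resonances of one-dimensional Schr\"odinger operators see Zworski \cite{Z87}, Froese \cite{F97} and Korotyaev \cite{K04}. The closest works to ours are \cite{BK17}, its companion \cite{BK19} for the whole line, and \cite{BK16}.

The reduction of a Fredholm determinant to a Wronskian goes back to Jost and Pais \cite{JP51}. For higher order operators on the line it is due to \"Ostensson and Yafaev \cite{OY12}. A formula equivalent to our Lemma \ref{L1} is obtained in \cite{BK16} from a trace formula. We prove it instead by splitting off a Volterra operator, as in Gesztesy and Makarov \cite{GM03}. The identities \eqref{rot} correspond to the two continuation formulas of \cite{BK17}. Riccati equations for reflection coefficients are classical \cite{C67}, and their matrix versions are used for Evans functions, see e.g.\ \cite{HH13}.

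The change of variables in Section 4 comes from \cite{BK15}. The final step of that section is the one used in \cite{BK17}, where it is credited to Isozaki and Korotyaev. It is known that a bound on the growth of an entire function does not give the corresponding pointwise bound on its zeros, see Eremenko and Yuditskii \cite{EY08}. Section 6 uses the same subharmonic limits as that paper, together with Simon's $A$-function \cite{S99}.

\section{The determinant and the reflection matrix}

\subsection{Amplitudes}
Let $k\ne0$. A solution of
\begin{equation}\label{ode}
y''''+2(py')'+qy=k^4y
\end{equation}
is a function for which $y,y',y''$ and $y^{[3]}=y'''+2py'$ are locally absolutely continuous and $(y^{[3]})'=(k^4-q)y$. For each of the four roots $\ka$ of $\ka^4=k^4$ put
\[
c_\ka[y]=\frac14\Big(y+\frac{y'}\ka+\frac{y''}{\ka^2}+\frac{y^{[3]}}{\ka^3}\Big).
\]
Summation over the roots and differentiation give
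\begin{equation}\label{c}
y=\sum_\ka c_\ka,\qquad y'=\sum_\ka\ka c_\ka,\qquad c_\ka'=\ka c_\ka-\frac{2p\ka y'+qy}{4\ka^3}.
\end{equation}
In particular, $c_\ka$ is a multiple of $e^{\ka x}$ for $x\ge\g$. Set
\[
\ka_1=k,\qquad \ka_2=-ik,
\]
so that $\Re\ka_1,\Re\ka_2\ge0$ on $\ol\K_1$. For $l=1,2$ let $y_l$ be the solution with initial data $(y,y',y'',y^{[3]})(0)=(0,2\ka_l,0,2\ka_l^3)$, the data of $2\sinh\ka_lx$. Define $2\times2$ matrices $U(x),W(x)$ by
\[
U_{jl}=c_{\ka_j}[y_l],\qquad W_{jl}=c_{-\ka_j}[y_l];\qquad U(0)=I,\quad W(0)=-I.
\]
Wherever $U$ is invertible, we call $R=WU^{-1}$ the \emph{reflection matrix}.

\subsection{The determinant}

\begin{lemma}\label{L1}
For $k\in\K_1$ the operator $Y_0(k)$ is trace class, and
\begin{equation}\label{DU}
D(k)=e^{-(\ka_1+\ka_2)\g}\det U(\g).
\end{equation}
\end{lemma}

\begin{proof}
The sine transform shows that $V_2(H_0+1)^{-1/2}$ and $(H_0+1)^{-1/2}V_1$ are Hilbert--Schmidt, because $\int_0^\infty\frac{1+\xi^2}{1+\xi^4}d\xi<\infty$. Hence $Y_0$ is trace class. The kernel of $(H_0-k^4)^{-1}$ is
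\[
-\sum_{j=1}^2\frac{\sinh(\ka_j\min(x,s))\,e^{-\ka_j\max(x,s)}}{2\ka_j^3}
=G(x,s)-\sum_{j=1}^2 2\sinh(\ka_jx)\frac{e^{-\ka_js}}{4\ka_j^3},
\]
where $G(x,s)=\sum_\ka e^{\ka(x-s)}/(4\ka^3)$ for $s<x$ and $G=0$ otherwise. Note that $G\in C^2$. Accordingly, on $L^2(0,\g)^2$ we have $Y_0f=Tf-\sum_jb_j(f)a_j$, where $T=V_2GV_1$ and
\[
a_j=V_2(2\sinh\ka_jx),\qquad b_j(f)=\frac1{4\ka_j^3}\int_0^\g e^{-\ka_js}\big(\ka_j|2p|^{1/2}f_1+|q|^{1/2}f_2\big)ds .
\]
The operator $T$ is trace class and Volterra, so it has no nonzero eigenvalues and $\det(I+T)=1$.

Integrating the four equations \eqref{c} and adding the results, we get $y_l=2\sinh\ka_lx-GVy_l$. Thus $(I+T)^{-1}a_l=V_2y_l$, and
\[
D=\det\big(\delta_{jl}-b_j(V_2y_l)\big)_{j,l=1}^2.
\]
Equation \eqref{c} with $\ka=\ka_j$ gives $\delta_{jl}-b_j(V_2y_l)=e^{-\ka_j\g}U_{jl}(\g)$.
\end{proof}

\begin{lemma}\label{L2}
Formula \eqref{DU} continues $D$ to $\C\setminus\{0\}$. The function $kD(k)$ is entire, and $D(k)=\ol{D(i\bar k)}$. If $D(k)\neq0$, then
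\begin{equation}\label{rot}
D(ik)=-e^{-2ik\g}R_{22}(\g)D(k),\qquad D(-k)=e^{2(1-i)k\g}\det R(\g)\,D(k).
\end{equation}
\end{lemma}

\begin{proof}
Solutions of \eqref{ode} with fixed initial data are entire in $k$. As $k\to0$, the initial data of $y_1,y_2$ contribute to $\det U$ the factor $4\ka_1\ka_2(\ka_2^2-\ka_1^2)=O(k^4)$. The $2\times2$ minors of the matrix $(\ka_j^{-n})$, $j=1,2$, $0\le n\le3$, are $O(k^{-5})$. So $kD(k)$ is entire.

The right side of \eqref{DU} depends only on the unordered pair $\{\ka_1,\ka_2\}$. Replacing $k$ by $i\bar k$, $ik$, $-k$ turns this pair into $\{\bar\ka_1,\bar\ka_2\}$, $\{\ka_1,-\ka_2\}$, $\{-\ka_1,-\ka_2\}$ respectively. The first case gives the symmetry, since $p,q$ are real. A change of the sign of $\ka_j$ replaces the $j$-th row of $U$ by the $j$-th row of $W=RU$ and changes the sign of the $j$-th column. This gives \eqref{rot}.
\end{proof}

\section{The Riccati equation and proof of Theorem \ref{T1}}

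Introduce the matrices
\[
K=\operatorname{diag}(\ka_1,\ka_2),\qquad M=(\ka_l/\ka_j^2)_{j,l}=O(k^{-1}),\qquad N=(\ka_j^{-3})_{j,l}=O(k^{-3}).
\]
In matrix form \eqref{c} reads
\begin{equation}\label{UW}
\begin{aligned}
U'&=KU-\tfrac p2M(U-W)-\tfrac q4N(U+W),\\
W'&=-KW-\tfrac p2M(U-W)+\tfrac q4N(U+W).
\end{aligned}
\end{equation}
Since $R'=(W'-RU')U^{-1}$, we obtain
\begin{equation}\label{Ric}
R'+KR+RK=\Phi,\qquad \Phi=-\tfrac p2(I-R)M(I-R)+\tfrac q4(I+R)N(I+R),
\end{equation}
with $R(0)=-I$. Equivalently,
\begin{equation}\label{Duh}
R(x)=-e^{-2Kx}+\int_0^xe^{-K(x-s)}\Phi(s)e^{-K(x-s)}ds .
\end{equation}

\begin{lemma}\label{L3}
For large $k\in\ol\K_1$ the matrix $U$ is invertible on $[0,\g]$, and uniformly in $x\in[0,\g]$ and $\arg k$
\begin{equation}\label{R1}
R(x)=-e^{-2Kx}+O(k^{-1}),\qquad D(k)=1+O(k^{-1}).
\end{equation}
On the ray $\arg k=\frac\pi4$ we have
\begin{equation}\label{D1}
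D(k)=1-\frac{1+i}{2k}\int_0^\g p\,dx+o(k^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Consider an interval $[0,x]$ on which $U$ is invertible and $\|R\|\le2$. Since $\|e^{-Ks}\|\le1$ for $s\ge0$, the integral in \eqref{Duh} is at most $C/|k|$ there, with $C$ depending only on $p,q$. So in fact $\|R\|\le\frac32$ if $|k|$ is large. By \eqref{UW} and Liouville's formula,
\[
e^{-(\ka_1+\ka_2)x}\det U(x)=\exp\Big(-\int_0^x\Tr\big(\tfrac p2M(I-R)+\tfrac q4N(I+R)\big)ds\Big)=1+O(k^{-1}).
\]
By continuity the interval extends to all of $[0,\g]$, and \eqref{R1} follows. On the ray $\arg k=\frac\pi4$ we have $R(s)\to0$ for each $s>0$. As $\Tr M=(1+i)/k$, dominated convergence in the last formula gives \eqref{D1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first two assertions are in Lemma \ref{L2}. For large $k\in\ol\K_1$ both $D(k)$ and $R(\g)$ are bounded. Hence \eqref{rot} gives \eqref{est} in the first three closed quadrants, and the symmetry gives it in the fourth.

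If $k_*=ik\in\K_2$ is a large resonance, then $0=R_{22}(\g)=-e^{2ik\g}+O(k^{-1})$. This is \eqref{forb}. The remaining resonances in $\K_2$ are covered by enlarging $C$.

The mean of $2\g((\Re k)_-+(\Im k)_-)$ over the circle $|k|=r$ is $4\g r/\pi$. So Jensen's formula for $kD(k)$ gives \eqref{int}. Finally, suppose that the integral in \eqref{int} equals $\ell r+o(r)$. Then $\ell\le4\g/\pi$, and for each $\delta>0$
\[
\cN(r)\log(1+\delta)\le\int_r^{(1+\delta)r}\frac{\cN(t)}tdt=\ell\delta r+o(r).
\]
Letting $r\to\infty$ and then $\delta\to0$, we get \eqref{pt}.
\end{proof}

\section{The beam equation and proof of Theorem \ref{T3}}

The substitution $t=\int_0^x(b/a)^{1/4}ds$, $y=a^{1/8}b^{3/8}u$ is a unitary map of $L^2(\R_+,b\,dx)$ onto $L^2(\R_+,dt)$. Put
\[
\eta_1=\pa_t\log(a^{1/8}b^{3/8}),\qquad \eta_2=\pa_t\log(a^{3/8}b^{1/8}),\qquad L=(\pa_t-\eta_2)(\pa_t-\eta_1).
\]
The chain rule gives $u''=a^{-5/8}b^{1/8}Ly$, so $a|u''|^2dx=|Ly|^2dt$. Hence the differential expression of $\cE$ becomes
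\[
(\pa_t+\eta_1)(\pa_t+\eta_2)L=\pa_t^4+2\pa_tp\pa_t+q .
\]
The coefficients involve at most three derivatives of $\eta_1,\eta_2$, so $p,q\in\cH_0$. Comparing the coefficients of $\pa_t^2$, we find
\[
-2p=\eta_1^2+\eta_2^2+\pa_t(3\eta_1+\eta_2).
\]
If $u(0)=0$, then $\pa_t^2y(0)$ is a nonzero multiple of $u''+\frac12(\frac{a'}a+\frac{b'}b)u'$ at $0$. By \eqref{ab} this equals $u''+\frac{a'}{5a}u'$, so the boundary conditions become those in \eqref{H}. Also by \eqref{ab}, the function $3\eta_1+\eta_2=\frac14\pa_t\log(a^3b^5)$ vanishes at $t=0$ and at $t=\g$. Therefore
\begin{equation}\label{p0}
\int_0^\g p\,dt=-\frac12\int_0^\g(\eta_1^2+\eta_2^2)\,dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
If $a=b=1$, then $\cE=H_0$ has no eigenvalues and $D\equiv1$.

For the converse we first check that a zero $k\ne0$ of $D$ in $\ol\K_1$ gives an eigenvalue. By \eqref{DU}, some solution $y\ne0$ of \eqref{ode} satisfies the boundary conditions and equals $\alpha e^{-kx}+\beta e^{ikx}$ for $x\ge\g$. If $k\in\K_1$, it is an eigenfunction. If $k>0$, then $\Im(y^{[3]}\bar y-y''\bar y')$ is constant, vanishes at $0$, and tends to $-2k^3|\beta|^2$ at infinity. So $\beta=0$, and $y$ is again an eigenfunction. The case $k\in i\R_+$ follows by symmetry.

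Thus, if $\cE$ has neither eigenvalues nor resonances, then $D$ has no zeros in $\C\setminus\{0\}$. By \eqref{est} and Hadamard's theorem, $D(k)=ck^ne^{dk}$. Since $D\to1$ in $\K_1$, we get $D\equiv1$. Now \eqref{D1} and \eqref{p0} give $\eta_1=\eta_2=0$. So $a$ and $b$ are constant, and hence equal to $1$.
\end{proof}

\section{Coefficients with a jump and proof of Theorem \ref{T2}}

Assume \eqref{jump}, so that $p$ is bounded. Put
\[
\sigma=\frac{p_+}{4k^2},\qquad g(k)=\frac{e^{2ik\g}}\sigma .
\]

\begin{lemma}\label{L4}
As $|k|\to\infty$, uniformly in the indicated sectors,
\begin{align}
\sigma^{-1}R_{22}(\g)&=1-g+o(1+|g|),&&0\le\arg k\le\tfrac\pi2,\label{A1}\\
\sigma^{-2}\det R(\g)&=1+g+o(1+|g|),&&0\le\arg k\le\tfrac\pi4.\label{A2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Off-diagonal entries.} For $j\ne l$ the kernel in \eqref{Duh} is $e^{-(\ka_1+\ka_2)(x-s)}$, and $\Re(\ka_1+\ka_2)\ge|k|$. Hence $R_{jl}=O(k^{-2})$ uniformly on $[0,\g]$. If moreover $\Re k$ and $\Im k$ both tend to infinity, then $R\to0$ uniformly on $[\frac\g2,\g]$ by \eqref{R1}. Since the kernel concentrates at $s=\g$, in that case
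\begin{equation}\label{off}
R_{jl}(\g)=-\frac{p_+M_{jl}}{2(\ka_1+\ka_2)}+o(k^{-2}),\qquad \sigma^{-2}R_{12}(\g)R_{21}(\g)\to-2 .
\end{equation}

\emph{Diagonal entries.} Write $r=R_{jj}$ and $\ka=\ka_j$. As the off-diagonal entries are $O(k^{-2})$, equation \eqref{Ric} gives
\[
r'+2\ka r=-\frac p{2\ka}(1-r)^2+O\Big(\frac{1+|q|}{|k|^3}\Big).
\]
We write $(1-r)^2=1-(2-r)r$ and use the integrating factor $B(s)=\exp\int_s^\g\frac{p(2-r)}{2\ka}dx$. Both $B-1$ and $B'$ are $O(k^{-1})$, and
\[
r(\g)=-e^{-2\ka\g}B(0)-\frac1{2\ka}\int_0^\g e^{-2\ka(\g-s)}pB\,ds+O(k^{-3}).
\]
Integrate by parts once. The Riemann--Lebesgue lemma, applied to $p'$, holds uniformly in $\Re\ka\ge0$, so
\begin{equation}\label{diag}
R_{jj}(\g)=-e^{-2\ka_j\g}(1+o(1))-\frac{p_+}{4\ka_j^2}(1+o(1)).
\end{equation}
For $j=2$ this is \eqref{A1}.

Now let $0\le\arg k\le\frac\pi4$. Then \eqref{diag} gives $\sigma^{-1}R_{11}(\g)\to-1$. Also
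\[
\sigma^{-2}R_{12}(\g)R_{21}(\g)=-2+o(1+|g|).
\]
Indeed, along a sequence with $\Im k\to\infty$ this follows from \eqref{off}. Along a sequence with bounded $\Im k$, the left side is bounded and $|g|\to\infty$. Thus $\sigma^{-2}\det R(\g)=-(1-g)+2+o(1+|g|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{R1}, $D$ has no large zeros in $\ol\K_1$. By \eqref{rot}, the large zeros of $D$ in the closed half-plane $e^{i\pi/4}\ol\C_+$ are therefore, with multiplicity,
\begin{itemize}
\item the points $ik$ with $R_{22}(\g)=0$ and $0\le\arg k\le\frac\pi2$;
\item the points $-k$ with $\det R(\g)=0$ and $0\le\arg k\le\frac\pi4$.
\end{itemize}
By Lemma \ref{L4}, $g(k)\to1$ along the first family and $g(k)\to-1$ along the second. Taking absolute values, we get $\g\Im k=\log(2|k|/|p_+|^{1/2})+o(1)$, and hence $\arg k\to0$. Taking arguments, we then get, for some $n\to\infty$,
\[
k=z_n+o(1)\quad\text{or}\quad k=z_n+\frac\pi{2\g}+o(1)
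\]
respectively, where $z_n=-ik_n^0$. So every large zero in the half-plane is within $o(1)$ of one of the points \eqref{k0}.

Conversely, $g(z_n+w)\to e^{2i\g w}$ locally uniformly in $w\in\C$. Hence the left side of \eqref{A1} at $k=z_n+w$ and the left side of \eqref{A2} at $k=z_n+\frac\pi{2\g}+w$ both tend to $1-e^{2i\g w}$. By Hurwitz's theorem, for large $n$ each of them has exactly one zero in $|w|<\varepsilon$, and this zero tends to $0$.

The moduli of the points \eqref{k0} are asymptotically spaced by $\frac\pi{2\g}>\varepsilon$. So we may take for $\rho$ the modulus of any sufficiently distant resonance. The distance of $k_n$ from the axes tends to infinity, and $|k_{\pm n}|\sim\pi n/\g$. The symmetry $k\mapsto i\bar k$ maps $\K_2$ onto $\K_4$ and interchanges the two halves of $\K_3$. This proves the remaining assertions.
\end{proof}

\section{Irregular growth and proof of Proposition \ref{P1}}

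We choose $H$ so that $\det R(\g)$ imitates a Blaschke product with sparse zeros of high multiplicity.

\subsection{The Blaschke product}
Let $r_n=n!$, and let the integers $\ell_n\in[1,n]$ take every positive integer value infinitely often. For $\Im z\ge0$ put
\[
\mathfrak b(z)=\frac{1+iz}{1-iz},\qquad F(z)=(1-iz)^{-2}\prod_{n\ge1}\mathfrak b(z/r_n^2)^{r_n/\ell_n}.
\]
The product converges, $|F(z)|\le|1-iz|^{-2}$, and $F(-\bar z)=\ol{F(z)}$. We have $\log|\mathfrak b(z)|=O(\min(|z|,|z|^{-1}))$ near $0$ and $\infty$, and $r_{n+1}/r_n\to\infty$. Therefore, as $n\to\infty$ with $\ell_n=\ell$ fixed,
\begin{equation}\label{Flim}
r_n^{-1}\log|F(r_n^2z)|\to\ell^{-1}\log|\mathfrak b(z)|\quad\text{locally uniformly in }\C_+\setminus\{i\}.
\end{equation}
For $\Re\mu>0$ define
\[
\chi(\mu)=\frac1\pi\int_0^\infty\frac{\Im F(t)}{t+\mu^2}\,dt,\qquad |\chi(\mu)|\le\frac1{|\mu|\Re\mu}.
\]
Cauchy's formula gives $F(z)=\frac1\pi\int_\R\frac{\Im F(t)}{t-z}dt$ in $\C_+$. As $\Im F$ is odd on $\R$,
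\begin{equation}\label{chi}
\chi(\zeta)+\chi(-i\zeta)=F(\zeta^2),\qquad\zeta\in\K_1 .
\end{equation}

\subsection{The coefficients}
For large $|\mu|$ the functions
\[
\omega=(1+\mu^{-4})^{1/4},\qquad\tau=\frac{\omega^2-1}{\omega^2+1},\qquad\theta=\arcsin\frac\tau{\sqrt2}
\]
are analytic in $\mu^{-4}$, and $\tau\sim\frac14\mu^{-4}$. In a half-plane $\Re\mu\ge\mu_0$ with $\mu_0$ large, put
\[
\psi=\mu^{-4\theta/\pi}\chi(\mu),\qquad w=\frac{1+\psi}{1-\psi}\tan\theta,\qquad m_*=\mu\omega\,\frac{1+w}{1-w}.
\]
Then $m_*$ is real for real $\mu$, and $m_*=\mu+\frac{1+\sqrt2}4\mu^{-3}+O(\mu^{-4})$. Laplace inversion gives
\[
m_*(\mu)=\mu+\int_0^\infty A(\alpha)e^{-2\alpha\mu}d\alpha,\qquad\Re\mu>\mu_0,
\]
with a real $A\in C^2[0,\infty)$ such that $A(0)=A'(0)=0$.

We use the following results of Simon \cite[Theorems 1.4, 2.5, 3.1 and estimate (2.8)]{S99}.

{\it Let $Q\in C[0,\g]$ be real, and let $m(\mu)=-u'(0)/u(0)$, where $-u''+Qu=-\mu^2u$ and $u(\g)=0$. There is a real function $E_Q\in C[0,\g]$ such that
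\[
m(\mu)=\mu+\int_0^{3\g/4}(Q+E_Q)(\alpha)e^{-2\alpha\mu}d\alpha+O(e^{-\g\mu}),\qquad\mu\to+\infty .
\]
Here $E_0=0$, $E_Q(\alpha)=O(\alpha^2)$, and $E_Q\in C^{n+1}$ whenever $Q\in C^n$. Moreover, $\|E_Q-E_{\tilde Q}\|_\infty\le Se^{\g S}\|Q-\tilde Q\|_1$, where $S=\|Q\|_1+\|\tilde Q\|_1$.}

For small $\g$ the contraction principle in $C[0,\g]$ gives a solution $Q$ of $Q+E_Q=A$. Fix such a $\g$. Then $Q\in C^2[0,\g]$ and $Q(0)=Q'(0)=0$. After enlarging $\mu_0$, the difference $m-m_*$ is analytic and $O(|\mu|)$ in $\Re\mu\ge\mu_0$, and it is $O(e^{-\g\mu})$ on the real axis. The Phragm\'en--Lindel\"of principle in the two quarter-planes gives
\begin{equation}\label{mm}
|m(\mu)-m_*(\mu)|\le C|\mu|e^{-\g\Re\mu},\qquad\Re\mu\ge\mu_0 .
\end{equation}
We define $p,q$ on $[0,\g]$ by
\[
p(x)=-Q(\g-x),\qquad q=p''+p^2+1 .
\]

\subsection{The reflection matrix}
Let $k\to\infty$ in a closed subsector of $\K_1$. Put $\zeta=k(1-k^{-4})^{1/4}$, $\mu_1=\zeta$ and $\mu_2=-i\zeta$. The functions $\omega,\tau,\theta$ take the same values at $\mu_1$ and $\mu_2$, and $\ka_l=\omega\mu_l$.

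On $(0,\g)$ the operator $H$ acts as $(\pa^2+p)^2+1$. So the solution of $\varphi''+p\varphi=\mu_l^2\varphi$ with $\varphi(0)=0$, $\varphi(\g)=1$ satisfies \eqref{ode} and the boundary conditions. Since $p(\g)=p'(\g)=0$, its amplitudes at $\g$ are
\[
c_\ka=\frac14\Big(1+\frac{m(\mu_l)}\ka\Big)\Big(1+\frac{\mu_l^2}{\ka^2}\Big).
\]
Put $\nu_l=m(\mu_l)/\ka_l$. Then $R(\g)=X_-X_+^{-1}$, where
\[
X_\pm=\begin{pmatrix}1\pm\nu_1&\tau(1\mp i\nu_2)\\ \tau(1\pm i\nu_1)&1\pm\nu_2\end{pmatrix}.
\]
We have $\nu_l-1\sim\sqrt2\,\tau$. Hence $X_+\to2I$ and $R_{22}(\g)\sim-\tau/\sqrt2$.

To compute $\det X_-$, first replace $m$ by $m_*$. Then $\nu_l=\frac{1+w_l}{1-w_l}$, where the index $l$ means the value at $\mu_l$. Using $\tau^2=2\sin^2\theta$, we get
\begin{align*}
(1-w_1)(1-w_2)\det X_-&=4\big(w_1w_2-(1-iw_1)(1+iw_2)\sin^2\theta\big)\\
&=8\sin\theta\tan\theta\;\frac{e^{i\theta}\psi_1+e^{-i\theta}\psi_2}{(1-\psi_1)(1-\psi_2)} .
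\end{align*}
By \eqref{chi}, $e^{i\theta}\psi_1+e^{-i\theta}\psi_2=e^{i\theta}\zeta^{-4\theta/\pi}F(\zeta^2)$. Returning to $m$ by means of \eqref{mm}, we obtain
\begin{equation}\label{detR}
\det R(\g)=2\theta^2F(\zeta^2)(1+o(1))+O\big(e^{-\g\min(\Re k,\Im k)}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{P1}]
For $k\in\K_1$ with $|k|\ge2$ we have $|\log|\mathfrak b(k^2)||\le C\min(\Re k,\Im k)$. Fix an integer $\ell>C/\g$, and let $n\to\infty$ with $\ell_n=\ell$. By \eqref{Flim}, the first term of \eqref{detR} dominates at the points $r_nk$. So, by \eqref{rot} and the symmetry of $D$, the subharmonic functions
\[
v_n(k)=r_n^{-1}\log|r_nkD(r_nk)|
\]
converge, for $|k|>2$ off the axes, to
\[
v(k)=2\g\big((\Re k)_-+(\Im k)_-\big)+\ell^{-1}\mathbf 1_{\K_3}(k)\log|\mathfrak b(k^2)| .
\]

By \eqref{est}, the $v_n$ are locally uniformly bounded above. Such a sequence of subharmonic functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{H83}. Hence, along a subsequence and for almost every $t>2$, the mean of $v_n$ over $|k|=t$ tends to the mean of $v$. The latter equals $4\g t/\pi-\delta(t)$, where $\delta(t)>0$ and $\delta(t)\to0$ as $t\to\infty$.

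Choose two such values $t_1<t_2$ with $\delta(t_1)>\delta(t_2)$. Jensen's formula gives
\[
\frac1{r_n}\int_{t_1r_n}^{t_2r_n}\frac{\cN(r)}r\,dr\to\frac{4\g}\pi(t_2-t_1)+\delta(t_1)-\delta(t_2)>\frac{4\g}\pi(t_2-t_1).
\]
Therefore $\limsup_{r\to\infty}\cN(r)/r>4\g/\pi$.
\end{proof}

\end{document}
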